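\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Og}{\mathcal{O}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\mud}{\boldsymbol{\mu}_d}

\title{Néron models of semiabelian Jacobians\\ and the Poincaré bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
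Overkamp proved that, for a curve with a push-out singularity whose normalization has index one, the decomposition of the Jacobian into a torus and an Abelian variety remains exact on Néron models. He deduced that the jumps of such a Jacobian are rational. We give a short proof of both results which constructs no integral model of the curve: the Poincaré bundle provides local sections of the projection onto the Abelian part, and the Néron mapping property extends them. The exactness proof works over every discrete valuation ring, and shows that the sequence of Néron models is Zariski locally trivial. This also gives a closed formula for the motivic zeta function in terms of that of the Abelian part.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $\Og_K$ be a discrete valuation ring with field of fractions $K$ and residue field $k$. Every semiabelian variety $G$ over $K$ has a Néron lft-model $\mathscr{G}$ (\cite{BLR}, Chapter 10.1), which we simply call its \emph{Néron model}. This is a smooth separated group scheme with generic fibre $G$ such that, for $S$ smooth over $\Og_K$, each morphism $S_K\to G$ extends uniquely to a morphism $S\to\mathscr{G}$. An exact sequence
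\begin{equation}\label{generic}
0\to T\to B\to A\to 0
\end{equation}
of semiabelian varieties induces a complex
\begin{equation}\label{integral}
0\to\mathscr{T}\to\mathscr{B}\to\mathscr{A}\to 0
\end{equation}
of Néron models, which is often not exact. This makes it hard to compute invariants of $B$ from those of $T$ and $A$. An example is given by Edixhoven's \emph{jumps}, real numbers which describe how the Néron model changes under tame extensions of $K$, and which are expected to be rational.

Now let $\tilde C$ be a smooth, proper, geometrically integral curve over $K$ of index one, and let $C$ be obtained from $\tilde C$ by contracting a closed point with separable residue field $L$ to a $K$-rational point. The Jacobian $B$ of $C$ is an extension of the Jacobian $A$ of $\tilde C$ by the torus $T=(\Res_{L/K}\Gm)/\Gm$. Over a complete strictly Henselian base, Overkamp \cite{O1} proved that (\ref{integral}) is exact in this situation. Combining this with results of Halle and Nicaise \cite{HN} about $A$, he showed that the jumps of $B$ are rational and, if $L/K$ is purely wild, that the motivic zeta function of $B$ is rational. His proof of exactness resolves the closure of $\Spec L$ in a regular model of $\tilde C$, contracts it to a section, proves that the resulting model of $C$ is cohomologically flat, and compares the maximal separated quotients of the two Picard functors. Picard functors of models are also the basis of the later work \cite{O2}, \cite{O3}, \cite{JRS} on Néron models of Jacobians of singular curves. Overkamp and Suzuki \cite{OS} avoid them in their proof of Chai's conjecture, but what they obtain is the vanishing of the Euler characteristic of the complex of Lie algebras. Exactness is a stronger property, and it fails for the Jacobians of some proper curves (see \cite{O3}).

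We shall prove exactness directly, over an arbitrary discrete valuation ring (Theorem \ref{exacttheorem}). Because $\tilde C$ has index one, there is a Poincaré bundle on $\tilde C\times_KA$. Let $\mathcal{M}$ be its restriction to $\Spec L\times_KA=A_L$. A trivialization of $\mathcal{M}$ above an open subset of $A$ descends the Poincaré bundle to $C$, and so gives a local section of $B\to A$. Now $\mathcal{M}$ extends to the regular scheme $\mathscr{A}\otimes\Og_L$, which is finite over $\mathscr{A}$. Such trivializations therefore exist on the generic fibres of the members of an open cover of $\mathscr{A}$. The Néron mapping property turns them into local sections of $\mathscr{B}\to\mathscr{A}$, and exactness follows. The complete argument consists of Proposition \ref{criterion} and Lemmata \ref{poincarelemma} and \ref{sectionlemma}.

The closest precedent for this argument is Chai's observation that a sequence whose kernel is an \emph{induced} torus remains exact on Néron models (\cite{Chai}, Remark 4.8; see also \cite{BX}, 4.2, \cite{LL}, Lemma 4.3, and \cite{OV}, Proposition 2.4). Proposition \ref{criterion} is an elementary variant of it. The torus $T$ is not induced in general, and the point we add is that the Poincaré bundle makes Chai's idea applicable nevertheless. The two lemmata about line bundles are classical.

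In the last section we recover Overkamp's theorems on jumps (Theorem \ref{jumpstheorem}) and on zeta functions (Theorem \ref{zetatheorem}). As in \cite{O1}, the corresponding theorems of Halle and Nicaise for smooth curves are quoted at this stage. Since we allow $L$ to be any étale algebra, our hypotheses are stable under all extensions of $K$, so neither special towers of extensions nor Edixhoven's filtration are needed. No result of \cite{O1} is used. We do not reprove the description of $\mathscr{B}^0$ as a Picard functor given there. Our notation is as follows:
\begin{tabbing}
$\mathscr{G}(d)$: \hspace{0.1in}\= \kill
$L$: \> A non-zero finite étale $K$-algebra, of degree $n$\\
$\Og_L$: \> The integral closure of $\Og_K$ in $L$, which is finite over $\Og_K$\\
$R$, $T$: \> The tori $\Res_{L/K}\Gm$ and $R/\Gm$\\
$\mathscr{G}$: \> The Néron model of a semiabelian variety $G$ (similarly for other letters)\\
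$\uplus$: \> The union of multisets, with multiplicities added
\end{tabbing}

\section{Jumps of certain algebraic tori}\label{jumpssection}
In this section, $\Og_K$ is complete and $k$ is algebraically closed of characteristic $p>0$. The material is needed only for the applications in Section \ref{applicationsection}. Fix a uniformizer $\pi$ of $K$. For $d$ prime to $p$, let $K(d)=K(\pi_d)$ with $\pi_d^d=\pi$, and let $\mathfrak{m}_d$ be the maximal ideal of $\Og_{K(d)}$. The Galois group of $K(d)/K$ is the group $\mud\subseteq\Og_K^\times$ of $d$-th roots of unity, acting by $\pi_d\mapsto\zeta\pi_d$.

\begin{definition}
Let $G$ be a semiabelian variety of dimension $g$ over $K$, and let $\mathscr{G}(d)$ be the Néron model of $G_{K(d)}$. Write
$$\Lie\mathscr{G}(d)\big/\big(\Lie\mathscr{G}\otimes_{\Og_K}\Og_{K(d)}\big)\cong\bigoplus_{i=1}^g\Og_{K(d)}/\mathfrak{m}_d^{j_{d,i}},\qquad j_{d,1}\leq\dots\leq j_{d,g}.$$
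(i) The $j_{d,i}$ form the multiset $\J_d(G)$ of \emph{$d$-jumps}. Their sum is $\ord_G(d)$.\\
(ii) The limits of the $j_{d,i}/d$, as $K(d)$ runs through a cofinal tower of tame extensions, form the multiset $\J(G)$ of \emph{jumps}. (They exist by \cite{HN}, (6.1.3.7).) Their sum is $c_{tame}(G)$.
\end{definition}

\subsection{Jumps in exact sequences}
The lattice $\Lie\mathscr{G}(d)\subseteq\Lie G\otimes_KK(d)$ is stable under $\mud$. By a theorem of Edixhoven (\cite{E}, Theorem 4.2; see \cite{HN2}, Section 4, for semiabelian varieties), $\mathscr{G}$ is the fixed locus of $\mud$ on the Weil restriction of $\mathscr{G}(d)$. Hence
\begin{equation}\label{invariants}
\Lie\mathscr{G}=(\Lie\mathscr{G}(d))^{\mud}.
\end{equation}
The following consequence is known (\cite{O1}, Section 2.1; \cite{OV}, Lemma 2.7); we include its proof.

\begin{lemma}\label{additivelemma}
Let $0\to G_1\to G_2\to G_3\to 0$ be an exact sequence of semiabelian varieties such that $0\to\mathscr{G}_1(d)\to\mathscr{G}_2(d)\to\mathscr{G}_3(d)\to 0$ is exact. Then $\J_d(G_2)=\J_d(G_1)\uplus\J_d(G_3)$.
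\end{lemma}
\begin{proof}
Let $G$ be any semiabelian variety. As $d$ is invertible in $\Og_K$, a basis of eigenvectors of $\Lie\mathscr{G}(d)_k$ lifts to a basis $e_1,\dots,e_g$ of $\Lie\mathscr{G}(d)$ such that $\zeta\in\mud$ acts by $e_i\mapsto\zeta^{-a_i}e_i$, with $0\leq a_i<d$. By (\ref{invariants}), the $\pi_d^{a_i}e_i$ form a basis of $\Lie\mathscr{G}$, so the $a_i$ are the $d$-jumps. Thus $\J_d(G)$ lists the characters of $\mud$ occurring in $\Lie\mathscr{G}(d)_k$. By hypothesis, the three representations $\Lie\mathscr{G}_i(d)_k$ form a short exact sequence, and the claim follows.
\end{proof}

\subsection{The case of induced tori}
The next formula appears in \cite{O1}, Section 2.4, where it is obtained from Edixhoven's filtration. We read it off from a basis which is orthogonal for the valuation, in the spirit of the treatment of Jacobians in \cite{KMW}.

\begin{proposition}\label{inducedproposition}
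Suppose that $L$ is a field. For every $d$ prime to $p$, the $d$-jumps of $R$ are the integers $\lfloor di/n\rfloor$ for $i=0,\dots,n-1$.
\end{proposition}
\begin{proof}
Put $L(d):=L\otimes_KK(d)$. Néron models commute with Weil restriction, so $\Lie\mathscr{R}=\Og_L$ and $\Lie\mathscr{R}(d)=\Og_{L(d)}$. If $\pi_L$ is a uniformizer of $L$, then $1,\pi_L,\dots,\pi_L^{n-1}$ is an $\Og_K$-basis of $\Og_L$. It therefore suffices to show that
$$\Og_{L(d)}=\bigoplus_{i=0}^{n-1}\pi_L^i\otimes\mathfrak{m}_d^{-\lfloor di/n\rfloor}.$$
Both sides are $\mud$-stable $\Og_K$-modules, hence the sums of their eigenspaces. So we only need to test elements $y\otimes\pi_d^a$ with $y=\sum_ic_i\pi_L^i$ and $c_i\in K$. Normalize the valuation by $v(\pi)=1$. Such an element is integral if and only if its $d$-th power $y^d\pi^a\in L$ is, that is, if and only if $v(y)+a/d\geq0$. Since $v(y)=\min_i(v(c_i)+i/n)$, this means that $v(c_i\pi_d^a)\geq-i/n$ for all $i$, or equivalently that $c_i\pi_d^a\in\mathfrak{m}_d^{-\lfloor di/n\rfloor}$ for all $i$.
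\end{proof}

\section{Local sections and exactness of Néron models}
In this section and the next, $\Og_K$ is an arbitrary discrete valuation ring.

\begin{proposition}\label{criterion}
Let $0\to G_1\overset{\iota}{\to}G_2\overset{q}{\to}G_3\to0$ be an exact sequence of semiabelian varieties over $K$. Suppose that there are a finite étale $K$-algebra $L$ and a line bundle $\mathcal{M}$ on $(G_3)_L$ with the following property: $q$ has a section over every open subset $U\subseteq G_3$ such that $\mathcal{M}$ is trivial on $U_L$. Then $\mathscr{G}_2\to\mathscr{G}_3$ is a Zariski locally trivial $\mathscr{G}_1$-torsor, and the sequence
$$0\to\mathscr{G}_1\to\mathscr{G}_2\to\mathscr{G}_3\to0$$
is exact.
\end{proposition}
\begin{proof}
We also write $\iota$ and $q$ for the induced maps of Néron models. Let $y$ be a point of $\mathscr{G}_3$, let $\mathscr{U}$ be an affine open neighbourhood of $y$, and put $U:=\mathscr{U}_K$. The Noetherian scheme $\mathscr{U}\otimes_{\Og_K}\Og_L$ is smooth over $\Og_L$, hence regular. So the restriction of $\mathcal{M}$ to its open subscheme $U_L$ extends to a line bundle on it (take the closure of a divisor). This extension is trivial over the ring $\Og_{\mathscr{U},y}\otimes_{\Og_K}\Og_L$, which is semilocal. After shrinking $\mathscr{U}$ around $y$, we may therefore assume that $\mathcal{M}$ is trivial on $U_L$. By hypothesis, $q$ then has a section $s$ over $U$.

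Now we apply the Néron mapping property twice. First, $s$ extends to a section $s\colon\mathscr{U}\to\mathscr{G}_2$ of $q$. Secondly, $\mathscr{V}:=q^{-1}(\mathscr{U})$ is open in $\mathscr{G}_2$, hence smooth, so the morphism $\mathscr{V}_K\to G_1$ given by $b\mapsto b-s(q(b))$ extends to a morphism $r\colon\mathscr{V}\to\mathscr{G}_1$. The morphisms
$$\mathscr{G}_1\times_{\Og_K}\mathscr{U}\to\mathscr{V},\quad(t,u)\mapsto\iota(t)+s(u),\qquad\text{and}\qquad(r,q)\colon\mathscr{V}\to\mathscr{G}_1\times_{\Og_K}\mathscr{U}$$
are inverse to each other on generic fibres. Both schemes are flat and separated over $\Og_K$, so the morphisms are inverse to each other. Hence $q$ is a trivial $\mathscr{G}_1$-torsor above $\mathscr{U}$. As $y$ was arbitrary, $q$ is a Zariski locally trivial torsor. In particular it is smooth and surjective, and pulling back along the unit section shows that $\iota$ identifies $\mathscr{G}_1$ with its kernel.
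\end{proof}

A first example is the following well-known fact.

\begin{corollary}\label{toruscorollary}
The sequence $0\to\Gm\to R\to T\to0$ induces an exact sequence of Néron models.
\end{corollary}
\begin{proof}
Apply the Proposition, taking $K$ as the étale algebra and the line bundle associated with the $\Gm$-torsor $R\to T$ as $\mathcal{M}$.
\end{proof}

\section{The Poincaré bundle}\label{poincaresection}
Let $\tilde C$ be a smooth, proper, geometrically integral curve over $K$ of index one; that is, the degrees of its closed points have greatest common divisor $1$. Let $\Spec L\to\tilde C$ be a closed immersion, and let $C$ be the push-out of $\tilde C$ along $\Spec L\to\Spec K$. Thus there is a finite morphism $\nu\colon\tilde C\to C$ which maps $\Spec L$ to a rational point $x$ and is an isomorphism away from $x$, and $\Og_C\subseteq\nu_*\Og_{\tilde C}$ consists of the functions whose restriction to $\Spec L$ lies in $K$. By flatness, the same description holds after base change to any $K$-scheme $U$: the sheaf $\Og_{C\times U}$ consists of the functions on $\tilde C\times U$ whose restriction to $U_L$ comes from $U$.

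Pull-back along $\nu$ gives the classical exact sequence
$$0\to T\to\Pic_{C/K}\to\Pic_{\tilde C/K}\to0$$
(\cite{Se}, Chapter V; \cite{BLR}, Chapter 9.2). As $T$ is connected, $B:=\Pic^0_{C/K}$ is the preimage of $A:=\Pic^0_{\tilde C/K}$, and we obtain the sequence (\ref{generic}).

\begin{lemma}\label{poincarelemma}
The inclusion $A\to\Pic_{\tilde C/K}$ is represented by a line bundle $\mathcal{P}$ on $\tilde C\times A$.
\end{lemma}
\begin{proof}
The Leray spectral sequence in étale cohomology gives an exact sequence
$$\Pic(\tilde C\times A)\to\Pic_{\tilde C/K}(A)\to H^2(A,\Gm)\to H^2(\tilde C\times A,\Gm)$$
(\cite{BLR}, Chapter 8.1, Proposition 4). Let $\alpha\in H^2(A,\Gm)$ be the image of the inclusion. It vanishes on $\tilde C\times A$, and hence on $A_{\kappa(z)}$ for every closed point $z$ of $\tilde C$. Taking the norm along $A_{\kappa(z)}\to A$ gives $[\kappa(z):K]\,\alpha=0$. Since $\tilde C$ has index one, $\alpha=0$.
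\end{proof}

Let $\mathcal{M}$ be the restriction of $\mathcal{P}$ to $\Spec L\times A=A_L$. The next lemma is an instance of Milnor patching (compare \cite{Fe}, Théorème 2.2).

\begin{lemma}\label{sectionlemma}
Let $U\subseteq A$ be an open subset such that $\mathcal{M}$ is trivial on $U_L$. Then $B\to A$ has a section over $U$.
\end{lemma}
\begin{proof}
We work over $U$, and keep writing $\nu$ and $\mathcal{P}$. Choose a generator $\sigma$ of $\mathcal{M}$ on $U_L$, and let $\mathcal{Q}\subseteq\nu_*\mathcal{P}$ be the sheaf of sections whose restriction to $U_L$ lies in $\Og_U\cdot\sigma$. We claim that $\mathcal{Q}$ is a line bundle on $C\times U$ and that $\nu^*\mathcal{Q}\to\mathcal{P}$ is an isomorphism. This is clear away from $\{x\}\times U$. Above an affine neighbourhood $W$ of a point of $\{x\}\times U$, lift $\sigma$ to a section $\tilde\sigma$ of $\mathcal{P}$ on the affine scheme $\nu^{-1}(W)$. The zero locus of $\tilde\sigma$ misses $U_L$ and $\nu$ is closed, so after shrinking $W$ the section $\tilde\sigma$ generates $\mathcal{P}$ on $\nu^{-1}(W)$. The description of $\Og_{C\times U}$ now gives $\mathcal{Q}|_W=\Og_W\cdot\tilde\sigma$, which proves the claim.

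The line bundle $\mathcal{Q}$ defines a morphism $U\to\Pic_{C/K}$ lifting the inclusion $U\subseteq A$. It lands in the preimage $B$ of $A$.
\end{proof}

\begin{theorem}\label{exacttheorem}
Let $\Og_K$ be a discrete valuation ring, and let $C$ arise as above from a smooth, proper, geometrically integral curve $\tilde C$ of index one. Let $\mathscr{T}$, $\mathscr{B}$, and $\mathscr{A}$ be the Néron models of $T$, $\Pic^0_{C/K}$, and $\Pic^0_{\tilde C/K}$. Then the sequence
$$0\to\mathscr{T}\to\mathscr{B}\to\mathscr{A}\to0$$
is exact, and $\mathscr{B}\to\mathscr{A}$ is a Zariski locally trivial $\mathscr{T}$-torsor.
\end{theorem}
\begin{proof}
By Lemma \ref{sectionlemma}, the line bundle $\mathcal{M}$ satisfies the hypothesis of Proposition \ref{criterion}.
\end{proof}

\section{Applications to tame base change}\label{applicationsection}
We return to the assumptions of Section \ref{jumpssection}, keep the notation of Section \ref{poincaresection}, and suppose that $L$ is a field. For every $d$ prime to $p$, the curve $\tilde C_{K(d)}$ has index one, and $C_{K(d)}$ is its push-out along the étale algebra $L(d)=L\otimes_KK(d)$. Hence Theorem \ref{exacttheorem} and Corollary \ref{toruscorollary} apply over every $\Og_{K(d)}$.

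\subsection{Rationality of the jumps}
Halle and Nicaise proved that the jumps of the Jacobian of a smooth, proper, geometrically integral curve of index one are rational, and depend only on the special fibre of its minimal sncd-model (\cite{HN}, Theorem 6.3.1.3 and Corollary 6.3.1.5; see \cite{EHN} and \cite{KMW} for other proofs). This is used only for the last sentence of the next theorem.

\begin{theorem}\label{jumpstheorem}
For every $d$ prime to $p$ we have
\begin{equation}\label{djumps}
\J_d(B)=\J_d(A)\uplus\big\{\lfloor di/n\rfloor\colon 1\leq i\leq n-1\big\},
\end{equation}
and consequently
$$\J(B)=\J(A)\uplus\Big\{\frac1n,\dots,\frac{n-1}{n}\Big\}.$$
In particular, the jumps of $\Pic^0_{C/K}$ are rational, and are determined by $[L:K]$ and the special fibre of a minimal sncd-model of $\tilde C$.
\end{theorem}
\begin{proof}
Lemma \ref{additivelemma}, applied to the sequences of Theorem \ref{exacttheorem} and Corollary \ref{toruscorollary}, gives
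$$\J_d(B)=\J_d(A)\uplus\J_d(T)\qquad\text{and}\qquad\J_d(R)=\J_d(\Gm)\uplus\J_d(T).$$
As $\J_d(\Gm)=\{0\}$, Proposition \ref{inducedproposition} yields (\ref{djumps}). Now divide by $d$ and pass to the limit, noting that arranging a tuple of real numbers in increasing order is a continuous operation.
\end{proof}

\noindent\textbf{Remark.} That $k$ is algebraically closed is also used in \cite{O1} (compare the introduction to \cite{OV}), and the dependence on $[L:K]$ alone fails without it. Suppose that $k$ is merely separably closed, and that $L/K$ has ramification index $e$ and residue degree $f$. In the proof of Proposition \ref{inducedproposition}, use the basis of products $u\pi_L^i$, where $0\leq i<e$ and $u$ runs through lifts of a basis of the residue field of $L$. One finds that the jumps of $R$ are the $i/e$, each with multiplicity $f$ (see also \cite{OV}, Section 8.1). The proof above then shows that $\J(B)$ consists of $\J(A)$ and these rational numbers, with one $0$ omitted.

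\subsection{A formula for the motivic zeta function}
Let $\LL$ be the class of the affine line in the Grothendieck ring $K_0(\mathrm{Var}_k)$. If all $\mathscr{G}(d)$ are of finite type, which is the only case we need, the \emph{motivic zeta function} of $G$ is
$$Z_G(z):=\sum_{p\nmid d}[\mathscr{G}(d)_k]\,\LL^{\ord_G(d)}z^d\in K_0(\mathrm{Var}_k)[\![z]\!].$$
For a rational number $\gamma\geq0$, let $\mathcal{R}_\gamma$ be the subring generated over $K_0(\mathrm{Var}_k)[z]$ by the series $(1-\LL^az^b)^{-1}$ with $a,b\in\Z$, $b>0$, and $a/b=\gamma$. Let $t_{tame}(A)$ be the largest toric rank of the groups $\mathscr{A}(d)^0_k$. By \cite{HN}, Theorem 8.3.1.2, the series $Z_A(z)$ lies in $\mathcal{R}_{c_{tame}(A)}$, and $Z_A(\LL^{-s})$ has a unique pole, at $s=c_{tame}(A)$, of order $t_{tame}(A)+1$.

\begin{theorem}\label{zetatheorem}
Suppose that $n=[L:K]$ is a power of $p$, and put $c:=(n-1)/2$. Then
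$$Z_B(z)=n\,\LL^c\,Z_A(\LL^cz),$$
where the right-hand side involves only integral powers of $\LL$ once it is expanded. Consequently $Z_B(z)$ lies in $\mathcal{R}_{c_{tame}(B)}$, and $Z_B(\LL^{-s})$ has a unique pole, at $s=c_{tame}(B)$, of order $t_{tame}(A)+1$.
\end{theorem}
\begin{proof}
Let $d$ be prime to $p$, so that $L(d)$ is a totally ramified field extension of $K(d)$ of degree $n$. The identity component of $\mathscr{R}(d)_k$ is the unit group of $k[t]/(t^n)$, and the valuation identifies its component group with $\Z$ (\cite{JRS}, Proposition 1.4). The component group of the Néron model of $\Gm$ maps isomorphically onto $n\Z$. By Corollary \ref{toruscorollary}, $\mathscr{T}(d)_k$ therefore has $n$ components, each isomorphic to $\mathbf{A}^{n-1}_k$. The local triviality in Theorem \ref{exacttheorem} now shows that $\mathscr{B}(d)$ is of finite type and that
$$[\mathscr{B}(d)_k]=n\,\LL^{2c}\,[\mathscr{A}(d)_k].$$
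Since $d$ is prime to $n$, we have $\lfloor di/n\rfloor+\lfloor d(n-i)/n\rfloor=d-1$ for $0<i<n$. So (\ref{djumps}) gives $\ord_B(d)=\ord_A(d)+c(d-1)$. The coefficient of $z^d$ in $Z_B$ is thus $n\LL^{c(d+1)}$ times that in $Z_A$, which is the formula.

Write $Z_A(z)=F(z)/(1-\LL^az^b)^m$, where $F$ is a polynomial, $b$ is even, and $a/b=c_{tame}(A)$. If $c\notin\Z$, then $p=2$, and only odd powers of $z$ occur in $Z_A$, hence in $F$. In all cases,
$$Z_B(z)=\frac{n\,\LL^cF(\LL^cz)}{(1-\LL^{a+bc}z^b)^m}$$
involves only integral powers of $\LL$. It lies in $\mathcal{R}_{c_{tame}(B)}$, because $c_{tame}(B)=c_{tame}(A)+c$ by Theorem \ref{jumpstheorem}. Finally, $Z_B(\LL^{-s})=n\LL^cZ_A(\LL^{-(s-c)})$, so the pole is shifted by $c$. The factor $n\LL^c$ does not affect its order, which is bounded above by means of a denominator and below by specializing to Poincaré polynomials, where this factor is not a zero divisor.
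\end{proof}

\noindent\textbf{Remark.} Theorem \ref{exacttheorem} also holds for curves with several singularities of this kind. If $C$ is the push-out of $\tilde C$ along a surjection $\Spec L\to\Spec L'$ of finite étale $K$-schemes, replace $T$ by $R/\Res_{L'/K}\Gm$, and replace $\Og_U\cdot\sigma$ by $\Og_{U_{L'}}\cdot\sigma$ in Lemma \ref{sectionlemma}. The index of $\tilde C$ enters that theorem only through the existence of the Poincaré bundle.

\end{document}
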